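\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tP}{\widetilde{P}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Ker}{Ker}

\title{The tropical Donagi theorem via a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

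\begin{document}

\begin{abstract}
R\"ohrle and Saillez proved that the tropical tetragonal construction is a triality and that, over a tree, the three related towers have isomorphic Prym varieties. We give a short proof of their theorem in its full generality. The fibres of the three towers are placed in a common Euclidean space, where a reflection exchanges the input with either output. This yields the triality, and it shows that the three Prym varieties are given by the same lattice. The argument uses neither divisor theory nor a case distinction between dilation profiles.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems on algebraic curves have counterparts in tropical geometry, where metric graphs take the place of curves and lattices with quadratic forms take the place of principally polarised abelian varieties. This article concerns one such theorem about Prym varieties.

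Classically, an \'etale double cover $\widetilde C\to C$ determines a principally polarised abelian variety, its Prym variety \cite{Mum74}. Recillas \cite{Rec74} showed that it is a Jacobian when $C$ is trigonal. When $C$ is tetragonal, Donagi \cite{Don81,Don92} constructed two further double covers with the same Prym variety. Izadi and Lange \cite{IL12} later reproved this by showing that an explicit correspondence induces twice an isomorphism.

Tropical Jacobians go back to Mikhalkin and Zharkov \cite{MZ08}, and tropical Prym varieties to Jensen and Len \cite{JL18}; see also \cite{LU21}. R\"ohrle and Zakharov \cite{RZ25} defined the tropical $n$-gonal construction and treated $n=2,3$ by means of tropical homology. The case $n=4$ was settled by R\"ohrle and Saillez \cite{RS25}. Their result reads as follows; the terminology is recalled in Sections~\ref{sec:prelim} and~\ref{sec:construction}.

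\begin{theorem}[tropical Donagi theorem, {\cite[Theorem~1.1]{RS25}}]\label{thm:main}
Let $\tG\to\Gamma$ be a free double cover and let $\Gamma\to K$ be harmonic of degree $4$, with no fibre of dilation profile $(2,2)$ or $(4)$. Suppose that this tower is orientable. Then its tetragonal construction consists of two towers $\tL_i\to\Lambda_i\to K$, $i=1,2$, which satisfy the same hypotheses. Moreover:
\begin{enumerate}
\item The tetragonal construction of any one of the three towers consists of the other two.
\item If $K$ is a tree and $\tG$, $\tL_1$, $\tL_2$ are connected, then
\[
\Prym(\tG/\Gamma)\cong\Prym(\tL_1/\Lambda_1)\cong\Prym(\tL_2/\Lambda_2)
\]
as principally polarised tropical abelian varieties.
\end{enumerate}
\end{theorem}

The proof in \cite{RS25}, which is the only one we know of, obtains (1) by tabulating the fibres of the iterated construction. For (2) it follows \cite{IL12}. A correspondence $S$ and its transpose are shown to act on divisor classes by pushing forward piecewise linear functions, and their two composites are computed. Then, profile by profile, their effect on the polarisation is determined and $S$ is divided by $2$ through a matrix factorisation.

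We replace these steps by one computation. Regard the points of $\tG$ over $x\in K$ as vectors $\pm y_1,\dots,\pm y_4$, where a point of local degree $d$ is listed $d$ times and has squared length $1/d$. The tetragonal construction then consists of the half-sums $\frac12(\pm y_1\pm y_2\pm y_3\pm y_4)$. Whatever the dilation profile, $s=\frac12(y_1+y_2+y_3+y_4)$ is a unit vector with $\langle s,y_j\rangle=\frac12$. It follows that the reflection in $s^\perp$ exchanges the input fibre with one output fibre and preserves the other (Lemma~\ref{lem:reflection}). Both parts of the theorem are read off from this.

Several ingredients are inherited. Donagi explains the classical triality by the symmetry of the Weyl group of type $D_4$ \cite[Section~2.5]{Don92}. Viewing the points of a fibre as weights is standard in the work of Kanev \cite{Kan95}; see \cite{KL07} for the half-spin weights, which are our half-sums in an undilated fibre. The map $\psi$ below is half of the correspondence $S$ of \cite{IL12,RS25}, and the parity of cycles over a tree is already used in \cite[Proposition~4.10]{RS25}. What we add is the uniform treatment of all fibres by a weighted inner product and a reflection, and the resulting description of the Prym lattice which is symmetric in the three towers (Theorem~\ref{thm:lattice}).

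No result of \cite{RS25} is used. We quote only the background needed to state the theorem, namely that the tetragonal construction is harmonic and that the Prym variety is principally polarised. Section~\ref{sec:examples} contains examples, among them the isomorphism in the tropical Recillas theorem, and Section~\ref{sec:beyond} comments on the hypotheses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs, harmonic morphisms, and towers}

We follow the conventions of \cite{RZ25,RS25}. A \emph{graph} has finitely many vertices and half-edges, together called its \emph{points}. It has two \emph{structure maps}: the root map $r$ from half-edges to vertices, and a fixed-point-free involution $h\mapsto\bar h$ of the half-edges, whose orbits are the edges. Morphisms send vertices to vertices and half-edges to half-edges, and commute with the structure maps. A \emph{tropical curve} is a graph with positive edge lengths $\ell$. Curves may be disconnected, except for the base $K$.

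Given a morphism $X\to K$, we write $X_x$ for the fibre over a point $x$. The morphism is \emph{harmonic} if it is equipped with \emph{local degrees} $d\colon X\to\Z_{>0}$ such that $d(\bar y)=d(y)$ for all half-edges $y$, and
\[
d(v)=\sum_{y\in X_h,\ r(y)=v}d(y)
\]
for every half-edge $h$ of $K$ and every $v\in X_{r(h)}$. The local degrees on $X_x$ form the \emph{dilation profile} over $x$, and their sum is the \emph{degree}. An edge $y$ over an edge $e$ has length $\ell(e)/d(y)$. Hence an isomorphism of graphs over $K$ which preserves $d$ is an isomorphism of tropical curves.

In this article a \emph{tower} $\tG\to\Gamma\to K$ is a free double cover (a two-sheeted covering space, with local degrees $1$) followed by a harmonic morphism of degree $4$. Equivalently, it is a harmonic morphism $\tG\to K$ of degree $8$ with a fixed-point-free involution $\iota$ of $\tG$ over $K$ which preserves $d$; then $\Gamma=\tG/\iota$. The letter $d$ always denotes local degrees over $K$. A tower is \emph{generic} if $\Gamma\to K$ nowhere has profile $(2,2)$ or $(4)$. This means precisely that \emph{every fibre contains a point of local degree $1$}.

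\subsection{Jacobians and Pryms}

A \emph{principally polarised tropical abelian variety} consists of lattices $A$ and $A'$, a pairing $[\cdot,\cdot]\colon A\times A'\to\R$, and an isomorphism $\zeta\colon A'\to A$ for which $[\zeta(\cdot),\cdot]$ is symmetric and positive definite. After identifying $A$ with $A'$ by $\zeta$, this is a lattice with a positive definite real quadratic form, and isomorphisms are isometries of lattices.

The \emph{Jacobian} of a connected curve $X$ is $H_1(X,\Z)$ with the form
\[
q\Big(\sum_y c_y\,y\Big)=\sum_y c_y^2\,\ell(y),
\]
where $y$ runs through the edges. Let $\pi\colon\tG\to\Gamma$ be a free double cover of connected curves. Its \emph{Prym variety} is the identity component of the kernel of the norm map $\Jac(\tG)\to\Jac(\Gamma)$. The polarisation induced from $\Jac(\tG)$ is twice a principal one \cite{LU21,RZ25}, and $\Prym(\tG/\Gamma)$ with this principal polarisation is the lattice
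\begin{equation}\label{eq:prym}
\Ker\big(\pi_*\colon H_1(\tG,\Z)\to H_1(\Gamma,\Z)\big)\quad\text{with the form }\tfrac12q.
\end{equation}
We call \eqref{eq:prym} the \emph{Prym lattice}. It is defined for disconnected curves as well.

\section{The tropical tetragonal construction}\label{sec:construction}

\subsection{The construction and orientability}

Fix a tower $\tG\to\Gamma\to K$. A \emph{transversal} at $x\in K$ is a set $B\subset\tG_x$ containing exactly one point of each $\iota$-orbit.

\begin{definition}[{\cite[Section~2.2]{RZ25}}]\label{def:construction}
The \emph{tetragonal construction} is the graph $\tP$ over $K$ whose points over $x$ are the formal sums $D=\sum_{y\in\tG_x}D(y)\,y$ with $D(y)\in\Z_{\geq0}$ and $D(y)+D(\iota y)=d(y)$ for all $y$. Its structure maps and its involution $\iota$ are the linear extensions of those of $\tG$. For a transversal $B$ at $x$, the local degree of $D$ is
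\[
d(D)=\prod_{y\in B}\binom{d(y)}{D(y)},
\]
and the parity of $\sum_{y\in B}D(y)$ divides $\tP_x$ into two \emph{classes}.
\end{definition}

Neither $d(D)$ nor the division into classes depends on $B$, and $\tP\to K$ is harmonic of degree $16$ \cite[Proposition~2.1]{RZ25}. The classes are the points of a free double cover of $K$, the orientation cover. The tower is \emph{orientable} if this cover is trivial, that is, if
\[
\tP=\tL_1\sqcup\tL_2
\]
for two subgraphs whose fibres $\tL_{1,x}$ and $\tL_{2,x}$ are the two classes, for every $x$. This is automatic when $K$ is a tree. The \emph{outputs} of the construction are then $\tL_i\to\Lambda_i\to K$, where $\Lambda_i=\tL_i/\iota$.

\subsection{Fibres as vectors}

Let $W_x$ be the real vector space generated by $\tG_x$ subject to the relations $\iota y=-y$. Any transversal $B$ is a basis of $W_x$. We declare it to be orthogonal, with
\begin{equation}\label{eq:norm}
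\langle y,y\rangle=\frac1{d(y)}.
\end{equation}
This inner product does not depend on $B$. The structure maps of $\tG$ commute with $\iota$, so they extend to linear maps $W_h\to W_{r(h)}$ and $W_h\to W_{\bar h}$. Thus $W=\bigsqcup_xW_x$ has structure maps, and it contains $\tG$ as a subgraph.

We treat each fibre as a multiset, in which the multiplicity of a point is its local degree. A \emph{frame} at $x$ is a list $y_1,\dots,y_4$ obtained from a transversal $B$ by writing each $y\in B$ exactly $d(y)$ times. So $\tG_x=\{\pm y_1,\dots,\pm y_4\}$.

\begin{lemma}\label{lem:halfsums}
The map $D\mapsto\frac12\sum_yD(y)\,y$ embeds $\tP$ in $W$. It commutes with the structure maps and turns $\iota$ into $-1$. For every frame at $x$ it gives an equality of multisets
\[
\tP_x=\big\{\tfrac12(\pm y_1\pm y_2\pm y_3\pm y_4)\big\},
\]
and the two classes are distinguished by the parity of the number of minus signs.
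\end{lemma}

\begin{proof}
The compatibilities hold by linearity. The image of $D$ is $\sum_{y\in B}\big(D(y)-\frac12d(y)\big)y$, which determines $D$. A choice of signs produces this vector if and only if, for each $y\in B$, exactly $D(y)$ of the $d(y)$ copies of $y$ receive a plus sign. There are $d(D)$ such choices, and each has $4-\sum_{y\in B}D(y)$ minus signs.
\end{proof}

\subsection{Triality}

From here to the end of Section~\ref{sec:theorem} the tower is generic and orientable. We view $\tG$, $\tL_1$ and $\tL_2$ as subgraphs of $W$.

\begin{lemma}\label{lem:reflection}
Let $x\in K$ and $i\in\{1,2\}$. There is a frame at $x$ for which $s=\frac12(y_1+y_2+y_3+y_4)$ lies in $\tL_{3-i,x}$. For such a frame we have $\langle s,y_j\rangle=\frac12$ for all $j$, and
\[
\sigma(w)=w-2\langle s,w\rangle s
\]
is an orthogonal reflection of $W_x$ which exchanges the multisets $\tG_x$ and $\tL_{i,x}$ and preserves the multiset $\tL_{3-i,x}$.
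\end{lemma}

\begin{proof}
Take any frame. By genericity some point occurs in it exactly once. Replacing that point by its negative changes the class of $s$, so we can arrange that $s\in\tL_{3-i,x}$.

The point $y_j$ occurs $d(y_j)$ times in the frame and is orthogonal to the remaining entries. By \eqref{eq:norm} we get $\langle s,y_j\rangle=\frac12$, and therefore $\langle s,s\rangle=1$. So $\sigma$ is the orthogonal reflection in $s^\perp$.

The eight vectors $\sigma(\pm y_j)=\pm(y_j-s)$ are the half-sums with an odd number of minus signs, which make up $\tL_{i,x}$. The other class consists of $s$ and $-s$, which $\sigma$ exchanges, and of the six half-sums with two minus signs, which are orthogonal to $s$ and hence fixed.
\end{proof}

The reflections at different points need not be compatible with the structure maps. We use them only to verify fibrewise properties of objects which are already defined globally. The next proposition proves all of Theorem~\ref{thm:main} except part~(2).

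\begin{proposition}\label{prop:triality}
Let $i\in\{1,2\}$.
\begin{enumerate}[(a)]
\item $\tL_i\to\Lambda_i\to K$ is a tower with the same dilation profiles as $\tG\to\Gamma\to K$.
\item Let $W^i_x$ be the Euclidean spaces attached to this tower. The inclusion $\tL_i\subset W$ extends to bijective linear isometries $\psi\colon W^i_x\to W_x$ which commute with the structure maps.
\item This tower is orientable, and $\psi$ identifies its two outputs with $\tG\to\Gamma\to K$ and $\tL_{3-i}\to\Lambda_{3-i}\to K$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in K$ choose a frame and $\sigma$ as in Lemma~\ref{lem:reflection}, and let $B$ be the transversal of this frame.

(a) Being a union of connected components of $\tP$, the graph $\tL_i$ is harmonic over $K$. The bijection $\sigma\colon\tG_x\to\tL_{i,x}$ preserves $d$ and commutes with $\iota=-1$. Hence $\iota$ acts on $\tL_i$, preserving $d$ and without fixed points, and the profiles agree.

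(b) The relations $\iota z=-z$ hold in $W_x$, so the linear extension $\psi$ exists. It commutes with the structure maps because it does so on generators. The transversal $\sigma B$ of $\tL_{i,x}$ is by definition an orthogonal basis of $W^i_x$ with $\langle z,z\rangle=1/d(z)$. It is also such a basis of $W_x$, because $\sigma$ is orthogonal and preserves $d$.

(c) The list $\sigma y_1,\dots,\sigma y_4$ is a frame of the new tower. By Lemma~\ref{lem:halfsums}, $\psi$ maps the fibre of its tetragonal construction onto the multiset of vectors
\[
\tfrac12(\pm\sigma y_1\pm\dots\pm\sigma y_4)=\sigma\big(\tfrac12(\pm y_1\pm\dots\pm y_4)\big),
\]
and it maps the two classes onto $\sigma\tL_{i,x}=\tG_x$ and $\sigma\tL_{3-i,x}=\tL_{3-i,x}$. Now $\psi$ is bijective and commutes with the structure maps and with $-1$. So $\psi^{-1}(\tG)$ and $\psi^{-1}(\tL_{3-i})$ are subgraphs whose fibres are the two classes, and $\psi$ maps them isomorphically onto $\tG$ and $\tL_{3-i}$, respecting $d$ and $\iota$.
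\end{proof}

\section{The tropical Donagi theorem}\label{sec:theorem}

We now compare the Prym lattices. Put $\tL_0=\tG$ and $\Lambda_0=\Gamma$, and identify $W^i_x$ with $W_x$ by means of $\psi$. For $i=0,1,2$ let $N^i_x\subset W_x$ be the lattice generated by $\tL_{i,x}$. A transversal of $\tL_{i,x}$ is a basis of this lattice, so there is a homomorphism
\[
\varepsilon_i\colon N^i_x\longrightarrow\Z/2
\]
with value $1$ on every point of $\tL_{i,x}$. Its kernel $M^i_x$ consists of the sums of an even number of such points.

\begin{lemma}\label{lem:even}
The lattice $M^i_x$ does not depend on $i$. We denote it by $M_x$.
\end{lemma}

\begin{proof}
Let $i\in\{1,2\}$ and take $s$ and $\sigma$ from Lemma~\ref{lem:reflection}, so that $M^i_x=\sigma M^0_x$. For $m\in M^0_x$, the number $\langle s,m\rangle$ is a sum of an even number of terms $\pm\frac12$, hence an integer. Therefore
\[
\sigma(m)=m-\langle s,m\rangle(y_1+y_2+y_3+y_4)\in M^0_x.
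\]
Since $\sigma$ is an involution, $\sigma M^0_x=M^0_x$.
\end{proof}

Orient $K$ by choosing a set $H$ containing one half of each edge. We let $h\in H$ stand for its edge, directed from $r(h)$ to $r(\bar h)$. For $a=(a_h)\in\bigoplus_{h\in H}W_h$ put
\[
\partial a=\sum_{h\in H}\big(r(\overline{a_h})-r(a_h)\big)\in\bigoplus_vW_v,
\qquad
Q(a)=\sum_{h\in H}\ell(h)\,\langle a_h,a_h\rangle,
\]
where $v$ runs through the vertices of $K$. Neither $\partial$ nor $Q$ involves the index $i$.

\begin{lemma}\label{lem:cycles}
For $i=0,1,2$, the Prym lattice of $\tL_i\to\Lambda_i$ is isometric to
\[
L_i=\Big\{a\in\bigoplus_{h\in H}N^i_h\ \Big|\ \partial a=0\Big\}\quad\text{with the form }Q.
\]
\end{lemma}

\begin{proof}
Lift the orientation of $K$ to $\tL_i$ and $\Lambda_i$. A chain on $\tL_i$ has zero pushforward to $\Lambda_i$ if and only if it is antisymmetric, meaning that $\iota$ changes its sign. The rule $z\mapsto z-\iota z$ identifies $\bigoplus_hN^i_h$ and $\bigoplus_vN^i_v$ with the groups of antisymmetric integral $1$-chains and $0$-chains, and it turns $\partial$ into the boundary map. Hence it identifies $L_i$ with the lattice \eqref{eq:prym}. If $a_h=\sum_{z\in B}c_zz$ for a transversal $B$ of $\tL_{i,h}$, then the edges over $h$ contribute
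\[
\frac12\sum_{z\in B}2c_z^2\,\frac{\ell(h)}{d(z)}=\ell(h)\,\langle a_h,a_h\rangle
\]
to $\frac12q$, by Proposition~\ref{prop:triality}(b) and \eqref{eq:norm}.
\end{proof}

Only the last step requires a tree.

\begin{theorem}\label{thm:lattice}
If $K$ is a tree, then
\[
L_0=L_1=L_2=\Big\{a\in\bigoplus_{h\in H}M_h\ \Big|\ \partial a=0\Big\}.
\]
In particular, the Prym lattices of the three towers are isometric.
\end{theorem}

\begin{proof}
The right-hand side is contained in each $L_i$ by Lemma~\ref{lem:even}. Conversely, let $a\in L_i$. The structure maps send points of $\tL_i$ to points of $\tL_i$, so they preserve $\varepsilon_i$. Applying $\varepsilon_i$ at each vertex to the equation $\partial a=0$ shows that $\sum_h\varepsilon_i(a_h)\,h$ is a cycle on $K$ with coefficients in $\Z/2$. A tree has no non-zero cycle, so $a_h\in M^i_h=M_h$ for all $h$. The last claim follows from Lemma~\ref{lem:cycles}.
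\end{proof}

For connected curves, an isometry of Prym lattices is an isomorphism of principally polarised Prym varieties. This proves part~(2) and completes the proof of Theorem~\ref{thm:main}.

\section{Examples}\label{sec:examples}

\begin{example}[the three profiles]
For the profile $(1,1,1,1)$ a frame is an orthonormal basis of $\R^4$. The three fibres give the classical division of the vertices of the $24$-cell into three cross-polytopes, and $M_x$ is the root lattice $D_4$. The fibres for the other two profiles are listed below up to sign. In each entry the first vector is the one of local degree greater than $1$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
\text{frame} & y,\,y,\,z,\,w & y,\,y,\,y,\,z\\ \hline
\tG_x & y,\ z,\ w & y,\ z\\
\text{even class} & \frac12(z-w),\ \ y\pm\frac12(z+w) & \frac12(y-z),\ \ \frac12(3y+z)\\
\text{odd class} & \frac12(z+w),\ \ y\pm\frac12(z-w) & \frac12(y+z),\ \ \frac12(3y-z)
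\end{array}
\]
With the inner product \eqref{eq:norm}, the two columns are the root systems $B_3$ and $G_2$.
\end{example}

\begin{example}[a tower over a path]
Let $K$ be a path with consecutive vertices $u,v,w$ and edges $e=uv$ and $f=vw$. Form $\tG$ from eight copies $\pm y_1,\dots,\pm y_4$ of $K$ by gluing, compatibly with the sign,
\[
y_1=y_2=y_3\text{ over }u,\qquad y_3=-y_4\text{ over }v,\qquad y_1=-y_2=y_4\text{ over }w.
\]
Solving $\partial a=0$ shows that $L_0$ is generated by $(a_e,a_f)=(y_2-y_3,\ y_2+y_4)$. Put
\[
z_1=\tfrac12(y_1+y_2+y_3+y_4),\qquad z_j=y_1+y_j-z_1\quad(j=2,3,4),
\]
and $z'_j=z_1-y_j$ for $j=1,\dots,4$. The sheets of the two outputs are $\pm z_j$ and $\pm z'_j$, and in terms of them the generator reads
\[
(a_e,a_f)=(z_2-z_3,\ z_1-z_3)=(z'_3-z'_2,\ z'_1+z'_3).
\]
Each of the three expressions gives $Q(a)=2\ell(e)+2\ell(f)$.
\end{example}

\begin{example}[the trigonal construction]
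Donagi observed that the trigonal construction is a degenerate case of the tetragonal one \cite{Don92}. Since Theorem~\ref{thm:lattice} does not assume connectedness, the same reduction works here.

Let $\widetilde\Delta\to\Delta$ be a free double cover and let $\Delta\to K$ be harmonic of degree $3$, with $K$ a tree. In degree $3$, Definition~\ref{def:construction} yields a curve $\Pi\sqcup\iota\Pi$, where the fibres of $\Pi$ are classes. Now let $\tG=\widetilde\Delta\sqcup K^+\sqcup K^-$, with $\iota$ exchanging the two copies $K^\pm$ of $K$. This is a generic orientable tower. The points $D+x^+$ with $D\in\Pi_x$, together with their images under $\iota$, form a class over $x$. So one output is the trivial double cover of $\Pi$, whose Prym lattice is $H_1(\Pi,\Z)$ with the form $q$. The trees $K^\pm$ carry no cycles. Hence, if $\widetilde\Delta$ and $\Pi$ are connected, Theorem~\ref{thm:lattice} gives
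\[
\Prym(\widetilde\Delta/\Delta)\cong\Jac(\Pi).
\]
This recovers the isomorphism statement of \cite[Theorem~5.1]{RZ25}.
\end{example}

\section{Beyond generic towers over trees}\label{sec:beyond}

We close by recording what the argument shows without its two main hypotheses. Consider a generic orientable tower over a base $K$ of genus $g$. Lemmas~\ref{lem:even} and~\ref{lem:cycles} still hold, and the proof of Theorem~\ref{thm:lattice} gives homomorphisms
\[
L_i\longrightarrow H_1(K,\Z/2),\qquad a\longmapsto\sum_h\varepsilon_i(a_h)\,h,
\]
whose kernel does not depend on $i$. The three Prym lattices therefore have a common sublattice whose index in each of them divides $2^g$.

Genericity entered only through the choice of frame in Lemma~\ref{lem:reflection}, but it cannot be dropped. Over a point of profile $(2,2)$ or $(4)$ there is a frame with $y_1=y_2$ and $y_3=y_4$. By Lemma~\ref{lem:halfsums}, the vector $0=\frac12(y_1-y_2+y_3-y_4)$ is then a point of $\tP$. It is fixed by $\iota$, so the double cover $\tP\to\tP/\iota$ is not free.

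\end{document}
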